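# Hilbert series and noetherianity for twisted commutative algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two basic questions about finitely generated twisted commutative algebras in characteristic 0 are whether they are noetherian, and whether their finitely generated modules have D-finite Hilbert series. We show that the two questions have the same answer, for generators of any given degree. More precisely, noetherianity forces the formal character of every finitely generated module to be a sum of products of a fixed number of plethysms, with holonomic coefficients.

## 1. Introduction

### 1.1. Statement of results

A twisted commutative algebra (tca) is a commutative algebra in the category of polynomial functors over $\mathbf C$. In this introduction, every tca $A$ is finitely generated and has $A_0=\mathbf C$. A finitely generated $A$-module $M$ determines representations $M_k$ of the symmetric groups. It thus has a **Hilbert series** and a **formal character**
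$$\mathrm H_M(t)=\sum_k \dim(M_k)\frac{t^k}{k!},\qquad \Theta_M=\sum_\lambda [M:\mathbf S_\lambda]\,s_\lambda .$$

If $A$ is generated in degree 1, then it is noetherian and $\mathrm H_M$ is a polynomial in $t$ and $e^t$ [Sn1]. For free $A$ of this kind, Sam and Snowden computed the Grothendieck group [SS1] and gave a finite expression for $\Theta_M$ [SS3]. They also bounded the regularity of $M$ and the degree of its Grothendieck class from the first few syzygies [SS2]. These results rest on the stratification by rank.

Nothing so explicit is available in higher degree. There, noetherianity is the central open problem (see [CDS]), and Sam and Snowden ask whether $\mathrm H_M$ is always **D-finite**, that is, satisfies a non-zero linear differential equation with polynomial coefficients [SS3, §1.2]. We show that these two problems are equivalent.

Call a function $c\colon\mathbf N^k\to\mathbf Q$ **holonomic** if its generating series is D-finite. Call a series of symmetric functions **holonomic** if it has the form
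$$\sum_{a\in\mathbf N^k}c(a)\,h_{a_1}[P_1]\cdots h_{a_k}[P_k],\tag{1}$$
where $c$ is holonomic, the $P_j$ are integral homogeneous symmetric functions of positive degree, and brackets denote plethysm.

**Theorem 1.1.** *Fix $d\ge1$. Let $A$ range over all tca's generated in degrees $\le d$, and $M$ over all finitely generated $A$-modules. The following are equivalent.*

- *(a) Every $A$ is noetherian, that is, submodules of every $M$ are finitely generated.*
- *(b) Every $\Theta_M$ is holonomic.*
- *(c) Every $\mathrm H_M$ is D-finite.*
- *(d) Only countably many power series occur as $\mathrm H_M$.*

The substance of the theorem is the implication (a) ⇒ (b). We do not prove (a) itself. Thus the theorem answers the question of Sam and Snowden, in all degrees, conditionally on the noetherianity conjecture. It also shows that the condition is necessary.

**Remark 1.2.** The closest earlier result is [SS3, Theorem 6.1], which proves D-finiteness when the partitions in $M$ have boundedly many rows. Such an $M$ is determined by a single value $M(\mathbf C^n)$, which is false for general modules. Noetherianity is known for certain tca's generated in degree 2 [NSS]. Draisma [Dr] proved its topological form in general.

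### 1.2. Applications

The Hilbert series of $M(\mathbf C^n)$ is rational for each $n$, but its denominator typically grows with $n$. The next result is uniform in $n$.

**Theorem 1.3.** *Assume Theorem 1.1(a), and let $M$ be as in that theorem.*

- *(a) There are $q_0,\dots,q_J\in\mathbf Z[n,k]$ such that $\sum_j q_j(n,k)\dim M(\mathbf C^n)_{k+j}=0$ for all $n,k\ge0$. For each $n$, some $q_j(n,-)$ is non-zero.*
- *(b) Setting all but finitely many power sums to zero in $\Theta_M$ gives a D-finite series. That is, $\Theta_M$ is D-finite in the sense of Gessel [Ge].*

One step of our proof also gives an unconditional result. It supplies a finite expression for the characters of bounded modules, as asked for in [SS3, §1.2]. Related results for cocharacters of PI algebras are due to Berele [Be].

**Theorem 1.4.** *Let $M$ be a finitely generated module over any tca. If some rectangle is contained in no partition occurring in $M$, then $\Theta_M$ is holonomic.*

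### 1.3. Open questions

- Does noetherianity of a single $A$ imply that its modules have D-finite Hilbert series? Our proof uses larger algebras.
- Can the function $c$ in (1) be chosen with a rational generating series?
- Can the order of a differential equation for $\mathrm H_M$ be bounded from the first few syzygies, in the spirit of [SS2]?

### 1.4. Outline

The character $F$ of $\operatorname{Sym}(Q)$ satisfies $F(X+U)=\sigma[Q(X+U)-Q(X)]\,F(X)$. We show that a module over a domain satisfies a similar equation, up to modules of smaller support. The role of $Q$ is played by the Kähler differentials. We remove the non-linear terms of $Q$ by introducing new variables of lower degree. We then solve the remaining equation using Bernstein operators.

In §2, we fix conventions. In §3, we prove a criterion for holonomicity and study modules at a generic point. In §4, we prove (a) ⇒ (b). In §5, we deduce the remaining statements.

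### 1.5. Notation

We put $\sigma[P]=\sum_a h_a[P]$ and write $\Pi$ for parity change. For variables $u_1,\dots,u_n$ and $J\subset\{1,\dots,n\}$, we put $\delta(u_J)=\prod_{a<b\in J}(u_a-u_b)$. We write $\delta(u)$ when $J$ is the whole set.

## 2. Background

### 2.1. Generalities on tca's

The induction requires a setting slightly larger than that of tca's. An **object** is a polynomial functor of finitely many vector space variables, called **alphabets**, with values in $\mathbf N^q$-graded super vector spaces. We freely adjoin new alphabets and gradings. **Degree** means degree as a polynomial functor. The **total degree** also counts the auxiliary grading.

The character of an object is a series of symmetric functions in alphabets $X_1,\dots,X_p$. It involves variables $z_1,\dots,z_q$, called **scalars**, that record the auxiliary grading. Odd parts count negatively. Evaluating an alphabet on an object corresponds to plethystic substitution, with $p_k[z]=z^k$ for scalars.

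An **algebra** is a supercommutative algebra object generated by a finite length object of positive total degree. It is **allowable** if it has generators of degree $\le d$, with the odd ones of degree $<d$.

**Proposition 2.1.** *If Theorem 1.1(a) holds, then allowable algebras are noetherian.*

*Proof.* It suffices to treat a free module $F=C\otimes(W\oplus\Pi W')$ over $C=\operatorname{Sym}(P\oplus P_0\oplus\Pi P_1)$. Here all named objects are even, $P$ is homogeneous of degree $d$, and the $P_i$ have degrees $<d$. With new alphabets $V'$ and $V''$, put
$$\tilde F=\operatorname{Sym}\big(P\oplus (P_0\otimes V')\oplus (P_1\otimes V'')\big)\otimes\big(W\oplus (W'\otimes V'')\big).$$
Identifying all alphabets and forgetting the auxiliary grading shows that $\tilde F$ is noetherian.

Evaluating at $V'=\mathbf C^{1|0}$ and $V''=\mathbf C^{0|1}$ recovers $F$, with an additional bigrading. Its bigraded pieces are the multiplicity spaces of $\operatorname{Sym}^aV'\otimes\bigwedge^bV''$ in $\tilde F$. A bigraded submodule of $F$ is therefore the evaluation of the submodule it generates in $\tilde F$. So these satisfy the ascending chain condition. Taking leading terms gives the condition for all submodules. ∎

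### 2.2. Holonomic functions

We use the following closure properties of holonomic functions with values in a field of characteristic 0 [Li1, Li2].

- They are closed under sums, pointwise products, and adjoining dummy arguments.
- The indicator function of a set defined by finitely many integral linear inequalities is holonomic.
- If $c(a,b)$ is holonomic, and $b$ is bounded on its support by an affine function of $a$, then $\sum_bc(a,b)$ is holonomic.

In particular, integral affine substitutions in the arguments preserve holonomicity. The functions $1/a!$, $\binom{N+a-1}{a}$, and $1/a$ (extended by zero) are holonomic.

### 2.3. Bernstein operators

Define operators $B_k$ and their adjoints $B_k^*$ by
$$\sum_k v^kB_kF=\sigma[vX]\,F(X-1/v),\qquad \sum_k u^kB_k^*F=\sigma[-X/u]\,F(X+u).$$
Then $B_ks_\mu=s_{(k,\mu)}$, with the usual straightening rule [Mac, I.5, Example 29].

The **arms** of $\lambda$ are the non-negative numbers $\lambda_i-i$. Its **legs** are the arms of its transpose. For $k\in\mathbf N^n$, put $C_k=B_{k_1+1}\cdots B_{k_n+n}$. If the $k_a$ are distinct, straightening shows that $C_kC_k^*$ projects onto the span of those $s_\lambda$ having every $k_a$ as an arm. Otherwise $C_k=0$. Composing the generating series gives
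$$C_k^*F=[u_1^{k_1+n}\cdots u_n^{k_n+n}]\ \ \sigma\Big[-X\sum_a u_a^{-1}\Big]\,\delta(u)\,F(X+u_1+\dots+u_n).\tag{2}$$

## 3. Preliminary results

### 3.1. Holonomic series

We extend definition (1) to several alphabets and scalars by allowing the $P_j$ to be multihomogeneous of positive total degree. For example, $1/(1-z)=\sigma[z]$ is holonomic. We write $F\equiv G$ if $F-G$ is holonomic.

**Proposition 3.1.** *Holonomic series form a $\mathbf Q$-algebra containing all series of bounded total degree. This algebra is closed under the following operations:*

- *(a) substituting, for an alphabet, an integral polynomial in symmetric functions and scalars with no constant term;*
- *(b) multiplying the component of multidegree $w$ by $c(w)$, for a holonomic function $c$;*
- *(c) setting a scalar $z$ equal to 1, provided its exponent is bounded by an affine function of the remaining degrees.*

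*Proof.* The first statement and (b) follow from §2.2, since the multidegree of a term of (1) is linear in $a$. For (a), also use $h_a[P+Q]=\sum_b h_b[P]h_{a-b}[Q]$.

For (c), first discard the terms of (1) that violate the bound; their sum is zero. Write $P_j=z^mP_j'$ with $P'_j$ independent of $z$, so that $h_a[P_j]=z^{ma}h_a[P_j']$. If $P_j'$ is an integer, then $h_a[P_j']$ is a binomial coefficient. We absorb these factors into $c$ and sum over their indices, which are bounded by an affine function of the other indices. ∎

The following criterion is how we will prove that a series is holonomic.

**Proposition 3.2.** *Let $F$ be a series, and let $X=(X_1,\dots,X_p)$ be some of its alphabets. Assume the following.*

- *(i) Replacing each $X_c$ by a finite signed sum of distinct new scalars always gives a holonomic series.*
- *(ii) There are $n$ and $k_0$ such that, for each $c$ and each sign, the part of*
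$$\delta(u)\,F(\dots,X_c\pm(u_1+\dots+u_n),\dots)$$
*in which every $u_a$ has exponent $\ge k_0$ is holonomic.*

*Then $F$ is holonomic.*

*Proof.* Expand $F$ in the functions $s_\lambda(X)$, where $\lambda$ is a $p$-tuple of partitions. A **type** is a choice of an alphabet $X_c$ and of "arm" or "leg". A **mark** is a pair $(\tau,k)$ consisting of a type and an integer $k\ge0$; its weight is $2k+1$. The Frobenius coordinates of $\lambda$ form a set of marks of total weight $2|\lambda|$.

Let $\pi_{\tau,k}$ project onto those $s_\lambda$ that have the mark $(\tau,k)$. For a sequence $\boldsymbol\tau=(\tau_1,\dots,\tau_m)$ of types, put
$$F_{\boldsymbol\tau}=\sum_k y_1^{k_1}\cdots y_m^{k_m}\,\pi_{\tau_1,k_1}\cdots\pi_{\tau_m,k_m}F,$$
where the sum is over those $k$ for which the marks are distinct. We show that $F_{\boldsymbol\tau}$ is holonomic by descending induction on $m$. The case $m=0$ is the proposition.

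*Step 1: Bernstein operators preserve holonomicity.* Suppose $G=\sum y^kG_k$ is holonomic, and fix $j$. Form $\sigma[vX]G(X-v')$, retain the terms with $\deg v-\deg v'=\deg y+j$, and set $v=v'=1$. By Proposition 3.1, the result $\sum y^kB_{k+j}G_k$ is holonomic. The same argument applies to $B^*_{k+j}$, and to the coefficient extraction in (2). The substitution $X_c\mapsto-X_c$ interchanges arms and legs. It follows that $G\mapsto\sum_ky^k\pi_{\tau,k}G$ preserves holonomicity for each type $\tau$.

*Step 2: large $m$.* Suppose $\boldsymbol\tau$ consists of $n$ equal types. By (2), hypothesis (ii), and Step 1, the part of $F_{\boldsymbol\tau}$ with all $k_a\ge k_0$ is holonomic.

If $m\ge2p(n+k_0)$, then any $m$ distinct marks include $n$ of one type with $k\ge k_0$. Split $F_{\boldsymbol\tau}$ according to the set $\{a:k_a\ge k_0\}$. Each piece arises from the preceding series by applying further projections and restricting the exponents. So $F_{\boldsymbol\tau}$ is holonomic.

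*Step 3: the inductive step.* Let $D$ multiply a homogeneous component of $F_{\boldsymbol\tau}$ by $2\deg_X-\sum_a(2k_a+1)$. This is the total weight of the marks not yet selected. Hence
$$DF_{\boldsymbol\tau}=\sum_{\tau'}\Big(2y_{m+1}\frac{\partial}{\partial y_{m+1}}+1\Big)F_{\boldsymbol\tau,\tau'}\Big|_{y_{m+1}=1}.$$
By induction and Proposition 3.1, the part of $F_{\boldsymbol\tau}$ on which $D\ne0$ is holonomic.

In the remaining part, the selected marks are all of the marks of $\lambda$. This part vanishes unless $\boldsymbol\tau$ has equally many arms and legs in each alphabet. In that case, Giambelli's formula identifies it with $\sum_ky^k\langle F,g_k\rangle g_k$. Here $g_k$ is the product, over the alphabets, of the determinants $\det(s_{(a_i|b_j)})$ formed from the selected arms and legs. We have
$$s_{(a|b)}=(-1)^b\sum_{j=0}^b h_{a+1+j}[X]\,h_{b-j}[-X].$$
The pairings of $F$ with products of functions $h_i[\pm X_c]$ are the coefficients of a series in (i). Thus the remaining part is obtained from such series by multiplying by factors $\sigma[\pm vX_c]$ and $1/(1-y_a)$, imposing linear conditions on exponents, and setting the auxiliary scalars to 1. It is holonomic by Proposition 3.1. ∎

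### 3.2. Generic freeness

A **domain** is a non-zero algebra in which products of non-zero ideals are non-zero. Fix a domain $R$. Its elements may well be nilpotent, and we follow [Sn2] in passing to super vector spaces.

Let $\mathbf V$ denote evaluation of every alphabet on $\mathbf C^{\infty|\infty}$, and let $\mathfrak g$ be the corresponding product of general linear superalgebras. Subobjects of $M$ correspond to graded $\mathfrak g$-stable subspaces of $M(\mathbf V)$. A **denominator** is an even non-nilpotent element $h\in R(\mathbf V)$ that is homogeneous for the auxiliary grading. We put $M_h=M(\mathbf V)[1/h]$.

The next lemma is a variant of the nilpotence theorem of [Sn2].

**Lemma 3.3.** *Given a denominator $h$ and a non-zero ideal $I$, there is $x\in I(\mathbf V)$ such that $hx$ is a denominator.*

*Proof.* If homogeneous elements $a,b$ involve disjoint sets of basis vectors, then $ab$ generates the product of the ideals they generate. So $ab\ne0$ if $a,b\ne0$. Choose a non-zero homogeneous multilinear element $x(v_1,\dots,v_m)$ of $I$. For new basis vectors $v_{ij}$ and any $k,N$, we then have
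$$h^k\prod_{j=1}^Nx(v_{1j},\dots,v_{mj})\ne0.$$

If $N\ge n^2$, every non-zero vector in a representation of $S_N$ has a non-zero symmetrization or antisymmetrization over some $n$-element subset. Indeed, the vectors for which this fails form a subrepresentation, while every partition of $N$ has a row or column of length $\ge n$.

Apply this to the $v_{1j}$, and discard the factors outside the chosen subset. Repeat with the $v_{2j}$, and so on. For large $N$, we end with a non-zero product of $h^k$ and $k$ factors that has been symmetrized or antisymmetrized in each slot. Up to a non-zero scalar, this is the polarization of $h^kx(v_1,\dots,v_m)^k$, where each $v_i$ is even or odd accordingly. One choice of parities works for infinitely many $k$. ∎

An $R$-module is **torsion** if each finite length subobject is killed by a non-zero ideal. If $M_h=0$ then $M$ is torsion, as one sees by using generators whose basis vectors are disjoint from those of $h$. Conversely, by Lemma 3.3, a module killed by a non-zero ideal vanishes after inverting a suitable multiple of any given denominator.

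The following extends the shift theorem for modules in [Sn3], proved there for rings without zero divisors. The method of elimination originates in [Dr] and [BDES].

**Proposition 3.4.** *Let $M$ be a finitely generated $R$-module. There are a finite dimensional $U_0\subset\mathbf V$, a denominator $h\in R(U_0)$, a finite length object $W$, and a natural map $W(V)\to M(U_0\oplus V)$ that induces an isomorphism*
$$R(U_0\oplus V)[1/h]\otimes W(V)\longrightarrow M(U_0\oplus V)[1/h]$$
*for all super vector spaces $V$. One can take $h$ to be a multiple of any given denominator.*

*Proof.* Begin with a surjection of this form. We maintain a decomposition $W=W'\oplus W''$ such that, in every relation, all coefficients of $W''$ are nilpotent. Initially $W''=0$. Order the possible $W'$ lexicographically by the number of simple summands of each degree, starting from the top. This order is well-founded.

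Let $S$ be a simple summand of $W'$ of maximal degree. If its coefficients are always nilpotent, move it to $W''$. Otherwise, some homogeneous relation over a finite dimensional $U_1$ has a non-nilpotent coefficient $a$ on a basis vector of $S(U_1)$.

Apply the diagonal $U_1\to U_1\oplus U_1$ to this relation. Project to the $S$-isotypic part for the second summand, and pair with the dual basis vector. This gives a copy of $S(V)$ among the relations over $U_1\oplus V$. Its component on $S(V)\subset S(U_1\oplus V)$ is $a\otimes\mathrm{id}$. We can therefore enlarge $U_0$ by $U_1$, invert $a$, and omit $S(V)$ from the generators. The new summands of $W'(U_1\oplus V)$ have smaller degree than $S$, so $W'$ decreases. The condition on $W''$ persists.

Eventually $W'=0$. The ideal $\mathfrak c\subset R_h$ generated by all coefficients of all relations is then nil. It is also $\mathfrak g$-stable. To see this, apply $\xi\in\mathfrak g$ to a relation $\sum a_ww=0$ and express each $\xi w$ in terms of the generators. The coefficients of the resulting relation are congruent to the $\xi a_w$ modulo $\mathfrak c$. Lemma 3.3, applied to the contraction of $\mathfrak c$, now gives $\mathfrak c=0$. ∎

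Every module is a union of finitely generated ones. So tensoring with any $R$-module is exact modulo torsion.

### 3.3. The shift

Fix a set of **active** alphabets $V$ that includes all those occurring in $R$. Let $U$ be a corresponding tuple, consisting either of new alphabets or of finite dimensional super vector spaces. In the latter case, we grade each basis vector by a new scalar. Put
$$\Sigma_RM=M(V\oplus U)\otimes_{R(V\oplus U)}R(V).$$
This functor is graded by degree in $U$ and commutes with tensor products and symmetric powers. It sends $R\otimes W$ to $R\otimes W(V\oplus U)$. It preserves torsion modules and, by Proposition 3.4, is exact modulo torsion.

Let $R'\subset R$ be domains, and let $\mathfrak n$ be the part of the algebra $\mathcal A=\Sigma_{R'}R$ of positive $U$-degree. Put $\Omega=\Omega_{R/R'}$. The split conormal sequence identifies $\mathfrak n/\mathfrak n^2$ with the part of $\Sigma_R\Omega$ of positive $U$-degree. We denote this part by $\Omega(U)$.

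**Proposition 3.5.** *For any $R$-module $M$, the surjection*
$$\operatorname{Sym}_R(\Omega(U))\otimes_R\Sigma_RM\longrightarrow\operatorname{gr}_{\mathfrak n}(\Sigma_{R'}M)$$
*has torsion kernel.*

*Proof.* Both sides commute with filtered colimits, so assume $M$ is finitely generated. Apply Proposition 3.4 to $M$ and $\Omega$. By base change, $(\Sigma_{R'}M)_h$ and $(\Omega_{\mathcal A/R'})_h$ are graded free $\mathcal A_h$-modules. In particular, $(\mathfrak n/\mathfrak n^2)_h$ is free. Lift a homogeneous basis of it to elements $y_\alpha\in\mathfrak n_h$. These generate $\mathcal A_h$ over $R_h$.

By the graded Nakayama lemma, the $dy_\alpha$ are part of a basis of $(\Omega_{\mathcal A/R'})_h$. So there are derivations $\partial_\alpha$ dual to the $y_\alpha$. They kill $R_h$, since they have negative $U$-degree. A polynomial relation of least degree among the $y_\alpha$ would have all partial derivatives zero, which is impossible in characteristic 0. Thus $\mathcal A_h$ is the free supercommutative $R_h$-algebra on the $y_\alpha$. The map in the statement therefore becomes an isomorphism on inverting $h$. ∎

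### 3.4. Constant modules

From here to the end of §4, we assume Theorem 1.1(a), and all domains are allowable.

Let $\mathcal T_R$ be the category of finitely generated $R$-modules modulo torsion. Let $\mathcal T_R^{\le k}$ consist of the subobjects of modules generated in degrees $\le k$. It is closed under subobjects, quotients, and finite direct sums.

Write $\Sigma_RM=\bigoplus_\lambda\Sigma_\lambda M\otimes\mathbf S_\lambda(U)$. Then $\Sigma_\lambda$ is an exact functor $\mathcal T_R^{\le k}\to\mathcal T_R^{\le k-|\lambda|}$. Call $L\in\mathcal T_R$ **constant** if it involves only active alphabets and $\Sigma_\lambda L=0$ for all $\lambda\ne\emptyset$. For such an $L$, the object $W$ in Proposition 3.4 has degree 0. So $L_h$ is free of finite rank.

**Proposition 3.6.** *Suppose $M\in\mathcal T_R^{\le k}$ involves only active alphabets. Its class in $\mathrm K(\mathcal T_R^{\le k})$ is a signed sum of classes $[L\otimes\mathbf S_\lambda(V)]$ with $L\in\mathcal T_R^{\le k-|\lambda|}$ constant.*

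*Proof.* Induct on the largest $j=|\lambda|$ such that $\Sigma_\lambda M\ne0$. Shifting by $U$ and then by $U'$ is the same as shifting by $U\oplus U'$. Hence $\Sigma_\lambda M$ is constant when $|\lambda|=j$. The diagonal $V\to V\oplus V$ induces an $R$-linear map
$$\eta\colon M\longrightarrow\bigoplus_{|\lambda|=j}\Sigma_\lambda M\otimes\mathbf S_\lambda(V).$$
For $|\mu|=j$, applying $\Sigma_\mu$ to the target gives $\Sigma_\mu M$. The map $\Sigma_\mu\eta$ is the identity: it is induced by the diagonal $V\oplus U\to(V\oplus U)^{\oplus2}$, followed by projection to the first $V$ and the second $U$. The kernel and cokernel of $\eta$ thus have smaller $j$, and they lie in $\mathcal T_R^{\le k}$. ∎

Now let $L$ be a constant submodule of a finitely generated module $E$ that is generated in degrees $<d$. Let $U=\mathbf C^n$, with basis graded by scalars $u_1,\dots,u_n$. Put
$$A=\operatorname{Sym}_R(L\otimes U),\qquad B=\operatorname{Sym}_R(E\otimes U).$$
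The algebra $A$ need not be allowable. However, $B$ is allowable, and for suitable $h$ the module $B_h$ is free over $A_h$ with $1$ in a basis. So finitely generated $A$-modules are noetherian modulo $R$-torsion. The same holds after adjoining finitely many variables of degree 0.

Let $\mathcal C$ be the resulting abelian category of finitely generated $A$-modules modulo $R$-torsion. We allow grading shifts by Laurent monomials in the $u_a$.

**Proposition 3.7.** *There is an integer $r(L)$, independent of $n$, such that*
$$\delta(u)[A]=\sum_{|S|\le r(L)}\delta(u_{S^c})\,a_S\quad\text{in }\mathrm K(\mathcal C).$$
*Here $S\subset\{1,\dots,n\}$, and $a_S$ is a signed sum of classes of modules killed by $L\otimes u_b$ for all $b\notin S$.*

*Proof.* Let $L_h$ have rank $r|s$, and put $r(L)=r$. We may assume $n>r$. Let $\mathfrak a_k\subset A$ be the ideal generated by $\bigwedge^{k+1}L\otimes\bigwedge^{k+1}U$. The ideal $(\mathfrak a_r)_h$ lies in the ideal generated by the finitely many odd variables, so it is nilpotent. It thus suffices to show that $\delta(u)[N]$ has the stated form for every $\mathbf{GL}(U)$-equivariant $N$ killed by a power of $\mathfrak a_k$, for $k\le r$. We induct on $k$, and may assume that $\mathfrak a_kN=0$.

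We use the standard collapsing onto a determinantal variety [We, Chapter 6]. Let $G$ be the Grassmannian of rank $k$ quotients $\mathcal Q$ of $U$. Put $\mathcal N=N\otimes_A\operatorname{Sym}_R(L\otimes\mathcal Q)$. Serre's finiteness argument applies by the noetherianity noted above, so the cohomology of $\mathcal N$ is finitely generated modulo torsion.

After inverting $h$, the collapsing is an isomorphism wherever a $k\times k$ minor is invertible. So the cohomology of the cone of $N\to\mathrm R\Gamma(G,\mathcal N)$ is killed, modulo torsion, by a power of $\mathfrak a_{k-1}$. For $k=0$ the cone vanishes. By induction, we may replace $[N]$ with $[\mathrm R\Gamma(G,\mathcal N)]$.

The torus-equivariant K-group of $G$ is free over $\mathbf Z[u_a^{\pm1}]$. The localization formula reads
$$[\mathcal O_G]=\sum_{|S|=k}\frac{[\mathcal O_S]}{\prod_{a\in S,\,b\notin S}(1-u_b/u_a)},$$
where $\mathcal O_S$ is the structure sheaf of the fixed point indexed by $S$. Multiplying by $\delta(u)$ clears the denominators and leaves a factor $\delta(u_{S^c})$ in the term indexed by $S$. Now take the derived tensor product with $\mathcal N$ and apply $\mathrm R\Gamma$. Each of the finitely many modules $\operatorname{Tor}_j^{\mathcal O_G}(\mathcal N,\mathcal O_S)$ is killed by $L\otimes u_b$ for $b\notin S$. ∎

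## 4. Holonomicity of characters

Fix $e$ with $1\le e\le d$.

### 4.1. Towers and twisted characters

A **tower** is a chain of domains $\mathbf C=R_0\subset R_1\subset\dots\subset R_m$, with $m\le e+1$, such that $R_i$ is generated over $R_{i-1}$ in degrees $\le e-i+1$.

An **$i$-family** is a finitely generated module over $R_i\otimes C$, for some allowable free algebra $C$ generated in degrees $\le e-i$. New alphabets and scalars may occur. An $i$-family is also a $j$-family for $j\le i$. By Proposition 2.1, its $(R_i\otimes C)$-subquotients are $i$-families. An $i$-family that is $R_i$-torsion is killed by a non-zero ideal of $R_i$.

For $i\ge1$, a **twist of level $i$** is a finitely generated $R_i$-module $E_i$ that is generated in degrees $\le e-i$ and vanishes in total degree 0. Then $\operatorname{Sym}_{R_i}(E_i)$ is an $i$-family. Let $\chi_0$ be the character. For an $i$-family $M$, define
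$$\chi_i(M;E_1,\dots,E_i)=\chi_{i-1}\big(M\otimes_{R_i}\operatorname{Sym}_{R_i}(E_i);E_1,\dots,E_{i-1}\big).$$

The tower is **admissible** if $\chi_{i-1}(N;E_1,\dots,E_{i-1})\equiv0$ for all $1\le i\le m$, all twists, and all $R_i$-torsion $i$-families $N$. Then $\chi_i(N;E)\equiv0$ for such $N$ as well. In §§4.1–4.3, we fix an admissible tower.

**Lemma 4.1.** *Let $i\le m$.*

- *(a) Modulo holonomic series, $\chi_i(-;E)$ is additive on short exact sequences of $i$-families.*
- *(b) If $M$ is an $i$-family over $R_i\otimes C\otimes\operatorname{Sym}(W)$, then $\chi_i(M;E)\equiv\chi_i(\operatorname{gr}M;E)$ for the $(W)$-adic filtration.*
- *(c) Let $E'\to E$ be a map of twists of the same level, with torsion kernel and with cokernel $E''$. Replacing a summand $E$ of a twist by $E'\oplus E''$ changes $\chi_i$ by a holonomic series.*
- *(d) Adding a summand $E\oplus\Pi E$ to a twist does not change $\chi_i$.*

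*Proof.* Parts (a) and (b) are clear for $i=0$, and we induct on $i$. Put $\kappa=\operatorname{Sym}_{R_i}(E_i)$. Tensoring a short exact sequence with $\kappa$ introduces a kernel on the left, which is a torsion $i$-family. So is the kernel of the surjection $(\operatorname{gr}M)\otimes\kappa\to\operatorname{gr}(M\otimes\kappa)$. Admissibility and the inductive hypothesis give (a) and (b).

For (c), say the level is $j$. Absorb all other twists of level $\ge j$ into a $j$-family $N$. Filter $N\otimes\operatorname{Sym}(E)$ by powers of the ideal generated by $E'$. The surjection
$$N\otimes\operatorname{Sym}(E'\oplus E'')\longrightarrow\operatorname{gr}(N\otimes\operatorname{Sym}(E))$$
has torsion kernel, since $0\to E'_h\to E_h\to E''_h\to0$ is split exact for some $h$. Now apply (a) and (b) at level $j-1$.

For (d), the Koszul and de Rham differentials on $\operatorname{Sym}(E\oplus\Pi E)$ are odd and linear over the base ring. Their anticommutator is multiplication by $k$ on $\operatorname{Sym}^k$. So the terms with $k>0$ remain contractible after all tensor products, and contribute zero to the character. ∎

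We can now twist by virtual modules. Given a map $L\to E$ to a twist, with torsion kernel and with cokernel $T$, we interpret twisting by $L$ as twisting by $E\oplus\Pi T$. This keeps the degrees under control even when the generators of $L$ have large degree.

Modulo holonomic series, the result depends only on $L\in\mathcal T_{R_i}$. Indeed, given two maps $L\to E$ and $L\to E'$, apply Lemma 4.1(c) to the maps from $E$ and $E'$ to their pushout. Changing $L$ by torsion changes $T$ by torsion, which (c) also covers. For $L'\subset L\subset E$, the identity
$$[E]-[E/L]=([E]-[E/L'])+([E/L']-[E/L])$$
shows that the construction is additive.

Thus $\chi_m(M;x)$ is defined modulo holonomic series for $x\in\bigoplus_i\mathrm K_i$, where $\mathrm K_i$ is the Grothendieck group of subobjects in $\mathcal T_{R_i}$ of twists of level $i$. By Lemma 4.1(d), $\Pi$ acts as $-1$. We write $L\cdot P$ for the class of $L\otimes W$ when $W$ has character $P$.

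We record one consequence of this description. Suppose $x$ contains a term $L\cdot Y$, with $L\in\mathcal T_{R_i}^{\le k}$ and $Y$ an alphabet occurring nowhere else. Let $P$ have no constant term, and assume $k+\max(1,\deg P)\le e-i$. Then substituting $P$ for $Y$ in $\chi_m(M;x)$ replaces that term by $L\cdot P$.

### 4.2. The difference equation

Suppose all alphabets occurring in $R_m$ are active. Let $U$ be finite dimensional, and use the same letter for its character. Put $\Omega_i=\Omega_{R_i/R_{i-1}}$ and $\Sigma_i=\Sigma_{R_i}$.

**Proposition 4.2.** *For an $m$-family $M$ and $x=\sum x_i\in\bigoplus\mathrm K_i$, we have*
$$\chi_m(M;x)(X+U)\equiv\chi_m\Big(\Sigma_mM;\ \sum_i\big(\Sigma_ix_i+\Omega_i(U)\big)\Big).$$

*Proof.* Represent $x_i$ by a twist $E_i$. Put $N_{m+1}=M$ and $N_i=N_{i+1}\otimes_{R_i}\operatorname{Sym}(E_i)$. The left side is $\chi_0(\Sigma_0N_1)$.

The algebra $\Sigma_{i-1}R_i$ is generated over $R_i$ in degrees $\le e-i$, because each new generator uses at least one vector of $U$. Hence $\Sigma_{i-1}N_i$ is an $i$-family, and $E_i'=\Sigma_iE_i\oplus\Omega_i(U)$ is a twist of level $i$. Lemma 4.1(a,b), Proposition 3.5, and admissibility give
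$$\begin{aligned}\chi_{i-1}(\Sigma_{i-1}N_i;E'_{<i})&\equiv\chi_{i-1}\big(\Sigma_iN_i\otimes\operatorname{Sym}(\Omega_i(U));E'_{<i}\big)\\&=\chi_i(\Sigma_iN_{i+1};E'_{\le i}).\end{aligned}$$
Apply this for $i=1,\dots,m$. ∎

The next result handles the terms of $\Omega_i$ that are linear in $X$.

**Proposition 4.3.** *Let $L_1,\dots,L_s$ be constant, with $L_j\in\mathcal T_{R_{i_j}}^{\le e-i_j}$. Let $U=u_1+\dots+u_n$, where $n>\sum r(L_j)$ and the $u_a$ are new scalars, not occurring in $M$ or $x$. For $k_0\gg0$, the part of*
$$\delta(u)\,\chi_m\Big(M;x+\sum_jL_j\cdot U\Big)$$
*in which every $u_a$ has exponent $\ge k_0$ is holonomic.*

*Proof.* We suppress multiplication by monomials in the $u_a$, which only changes $k_0$.

First consider a single constant $L$ of level $i$. Embed it in $E$, generated in degrees $\le e-i$, with quotient $T$. For $J\subset\{1,\dots,n\}$, form $A$, $B$, and $\mathcal C$ as in §3.4, using the span $U_J$ of the corresponding basis vectors. Fix an $i$-family $N$ and twists $x'$ of levels $\le i$. Define
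$$\theta(K)=\chi_i\big(N\otimes(K\otimes_AB)\otimes\operatorname{Sym}(\Pi T\otimes U_J);x'\big).$$
The module here is an $i$-family, and it is an exact functor of $K$ modulo torsion. So $\theta$ is additive on $\mathcal C$, modulo holonomic series. Moreover, $\theta(A)\equiv\chi_i(N;x'+L\cdot U_J)$.

Suppose $K$ is killed by $L\otimes u_b$ for all $b\in J\setminus S$. Then
$$K\otimes_AB=K'\otimes\operatorname{Sym}(T\otimes U_{J\setminus S}),$$
where $K'$ is finitely generated over $\operatorname{Sym}(E\otimes U_S)$. By Lemma 4.1(d), the second factor cancels against $\operatorname{Sym}(\Pi T\otimes U_{J\setminus S})$. Proposition 3.7 therefore gives a finite sum
$$\delta(u_J)\,\chi_i(N;x'+L\cdot U_J)\equiv\sum\pm\,\delta(u_{J\setminus S})\,\chi_i(N\otimes N';x').\tag{3}$$
In each term, $|S|\le r(L)$, and $N'$ is an $i$-family of bounded degree in $u_b$ for all $b\in J\setminus S$.

Now treat the $L_j$ in order of decreasing level, starting with $J=\{1,\dots,n\}$. At each step, absorb into the module the twists of $x$ of higher level and the twist $L_j\cdot U_{J^c}$. Then apply (3), replacing $J$ by $J\setminus S$. The module always has bounded degree in the $u_b$ with $b\in J$.

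At the end, $J\ne\emptyset$ and no remaining twist involves the $u_a$. So each term has bounded degree in some $u_b$, and the result follows. ∎

### 4.3. Solving the equation

**Proposition 4.4.** *Assume that finitely generated modules over algebras generated in degrees $<e$ have holonomic characters. Let $m\ge1$. Then $\chi_m(M;E)$ is holonomic for every finitely generated $R_m$-module $M$ and all twists $E$.*

*Proof.* Declare all alphabets occurring so far to be active, and denote them by $X$. By Proposition 3.6 and Lemma 4.1(a), we may assume that $M$ is constant.

*Step 1: making the twists independent of $X$.* Multiply each $E_i$ by a new scalar $z$. By Proposition 3.1(c), we may set $z=1$ at the end. By Proposition 3.6, $zE_i$ is a sum of terms $\pm L\cdot zs_\lambda(X)$, with $L\in\mathcal T_{R_i}^{\le e-i-|\lambda|}$ constant. Let $x^0$ be the sum, over all levels, of the terms with $\lambda=\emptyset$. For each other term, record the pair $(L_j,P_j)=(L,0)$.

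Similarly, write each $[\Omega_i]$ as a sum of terms $\pm L\cdot s_\lambda(X)$, with $L\in\mathcal T_{R_i}^{\le e-i+1-|\lambda|}$ constant. For each term with $|\lambda|\ge2$, record the pair $(L_j,P_j)=(L,\pm s_\lambda(X))$.

Every recorded $L_j$ of level $i$ lies in $\mathcal T_{R_i}^{\le e-i-1}$. We may therefore introduce a new, inactive alphabet $Y_j$ for each pair and put
$$\Psi(X;Y)=\chi_m\Big(M;x^0+\sum_jL_j\cdot Y_j\Big),$$
using fixed representatives for the twists. Substituting $\pm zs_\lambda(X)$ or $0$ for the $Y_j$ recovers the original series, modulo holonomic series. So it suffices to prove that $\Psi$ is holonomic. By Proposition 3.1(a), it is equivalent to prove this for
$$F(X;Y)=\Psi(X;Y-P(X)).$$
We verify the hypotheses of Proposition 3.2 for $F$ and the alphabets $X$.

*Step 2: hypothesis (i).* Evaluate the active alphabets on finite dimensional super vector spaces $U$. The generators of $R_m$ then have degree 0. The generators of the twists have degree 0 or are linear in the $Y_j$, and non-zero terms involving $Y_j$ exist only if $e\ge2$. Thus $\Psi(U;Y)$ is the character of a finitely generated module over an algebra generated in degrees $<e$. It is holonomic by assumption. Hence so is $F(U;Y)=\Psi(U;Y-P(U))$.

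*Step 3: hypothesis (ii).* Let $U=\pm(u_1+\dots+u_n)$ be placed in the alphabet $X_c$. Let $\ell\cdot X_c$ be the sum of the terms $\pm L\cdot s_1(X_c)$ in the $[\Omega_i]$. Put
$$\Psi'(X;Y)=\chi_m\Big(M;x^0+\sum_jL_j\cdot Y_j+\ell\cdot U\Big).$$
The shift fixes $M$, $x^0$, and the $L_j\cdot Y_j$. Proposition 4.2 therefore gives
$$\Psi(X+U;Y)\equiv\Psi'\big(X;Y+P(X+U)-P(X)\big).$$
The substitution on the right respects the degree bound in §4.1, because $P_j(X+U)-P_j(X)$ has smaller degree than $P_j$. Replacing $Y$ by $Y-P(X+U)$, we find
$$F(X+U;Y)\equiv\Psi'(X;Y-P(X)).$$
The substitution on the right no longer involves the $u_a$. So hypothesis (ii) follows from Proposition 4.3, after absorbing signs into the parities of the constant modules. ∎

### 4.4. The main theorem

**Theorem 4.5.** *Assume Theorem 1.1(a). Every finitely generated module over an allowable algebra has holonomic character.*

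*Proof.* Induct on the maximal degree $e$ of a generator of the algebra. For $e=0$, the Hilbert–Serre theorem expresses the character as a polynomial divided by a product of factors $1-z^w$. This is holonomic.

Let $e\ge1$, and consider the following statement.

$\mathcal S(m)$: For every admissible tower of length $m$, every $m$-family $M$, and all twists $E$, the series $\chi_m(M;E)$ is holonomic.

We need $\mathcal S(0)$. An $(e+1)$-family is just a finitely generated $R_{e+1}$-module, so $\mathcal S(e+1)$ follows from Proposition 4.4. We show that $\mathcal S(m+1)$ implies $\mathcal S(m)$.

Fix an admissible tower of length $m$ and an allowable free algebra $C$ generated in degrees $\le e-m$. Call an ideal $J\subset R_m\otimes C$ **good** if $\chi_m(N;E)\equiv0$ for all twists $E$ and all finitely generated modules $N$ over $((R_m\otimes C)/J)\otimes C'$, where $C'$ is any free algebra generated in degrees $\le e-m-1$. It suffices to show that the zero ideal is good.

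Suppose not. By noetherianity, there is a maximal ideal $J$ among those that are not good. It is proper, and there are three cases.

First, suppose $I_1I_2\subset J$ for ideals $I_1,I_2$ strictly containing $J$. For any $N$ as above, $I_1N$ is killed by $I_2$ and $N/I_1N$ is killed by $I_1$. So $J$ is good, by Lemma 4.1(a).

Second, suppose $J\cap R_m\ne0$. Then $m\ge1$ and every such $N$ is a torsion $m$-family. So $J$ is good, by admissibility.

In the remaining case, $R_{m+1}=(R_m\otimes C)/J$ is a domain containing $R_m$, and it extends the tower. A torsion $(m+1)$-family is killed by an ideal strictly containing $J$, so the extended tower is admissible. Applying $\mathcal S(m+1)$ with $E_{m+1}=0$ shows that $J$ is good.

Each case gives a contradiction. ∎

## 5. Additional results

### 5.1. Proof of Theorem 1.1

The implication (a) ⇒ (b) is contained in Theorem 4.5.

For (b) ⇒ (c), recall that $\mathrm H_M$ is obtained from $\Theta_M$ by setting $p_1=t$ and $p_k=0$ for $k>1$. If this sends $P_j$ to $\gamma_jt^{d_j}$, then it sends $h_a[P_j]$ to $\gamma_j^at^{ad_j}/a!$. So (1) becomes a D-finite series, by §2.2.

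For (c) ⇒ (d), a D-finite series with rational coefficients satisfies a differential equation over $\mathbf Q$. It is determined by that equation and finitely many coefficients. There are only countably many such data.

For (d) ⇒ (a), suppose a submodule $K\subset M$ is not finitely generated. Each graded piece of $K$ has finite length, so $K/A_+K$ is non-zero in an infinite set $D$ of degrees. For $S\subset D$, let $K_S$ be the sum of $A_+K$ and the graded pieces of $K$ whose degrees lie in $S$. This is a submodule, and the Hilbert series of $M/K_S$ determines $S$. Thus uncountably many Hilbert series occur. ∎

### 5.2. Proof of Theorem 1.3

Write $\Theta_M$ in the form (1). Passing to the ordinary Hilbert series of $M(\mathbf C^n)$ sends $h_a[P_j]$ to
$$\binom{P_j(1^n)+a-1}{a}\,t^{a\deg P_j}.$$
Here $P_j(1^n)$ is a polynomial in $n$, so the binomial coefficient is a holonomic function of $a$ over $\mathbf Q(n)$. By §2.2, the polynomials $\dim M(\mathbf C^n)_k\in\mathbf Q[n]$ satisfy a non-zero linear recurrence with coefficients in $\mathbf Q(n)[k]$. Clearing denominators and removing common factors in $\mathbf Q[n]$ gives (a).

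For (b), setting almost all power sums to zero turns $\sum_ay^ah_a[P_j]$ into the exponential of a polynomial, which is D-finite. The result again follows from §2.2. ∎

### 5.3. Proof of Theorem 1.4

We apply Proposition 3.2, whose proof does not use noetherianity. Hypothesis (i) holds by the Hilbert–Serre theorem applied to $M(\mathbf C^{r|s})$.

For (ii), choose $n$ so that no partition $\lambda$ occurring in $M$ contains the $n\times n$ square. With $U=u_1+\dots+u_n$, we have
$$s_\lambda(X+U)=\sum_{\nu\subset\lambda}s_{\lambda/\nu}(X)\,s_\nu(U).$$
Every monomial of $\delta(u)s_\nu(U)$ has an exponent equal to $\nu_n<n$. So the part of $\delta(u)\Theta_M(X+U)$ with all exponents $\ge n$ vanishes. Transposing partitions gives the same conclusion for $X-U$. ∎

## References

[Be] A. Berele, *Properties of hook Schur functions with applications to p.i. algebras*, Adv. in Appl. Math. 41 (2008).

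[BDES] A. Bik, J. Draisma, R. Eggermont, A. Snowden, *The geometry of polynomial representations*, Int. Math. Res. Not. (2023).

[CDS] C. Chiu, A. Danelon, A. Snowden, *The singular locus of a GL-variety*, arXiv:2605.30726.

[Dr] J. Draisma, *Topological Noetherianity of polynomial functors*, J. Amer. Math. Soc. 32 (2019).

[Ge] I. Gessel, *Symmetric functions and P-recursiveness*, J. Combin. Theory Ser. A 53 (1990).

[Li1] L. Lipshitz, *The diagonal of a D-finite power series is D-finite*, J. Algebra 113 (1988).

[Li2] L. Lipshitz, *D-finite power series*, J. Algebra 122 (1989).

[Mac] I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford, 1995.

[NSS] R. Nagpal, S. Sam, A. Snowden, *Noetherianity of some degree two twisted commutative algebras*, Selecta Math. 22 (2016).

[SS1] S. Sam, A. Snowden, *GL-equivariant modules over polynomial rings in infinitely many variables. II*, arXiv:1703.04516.

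[SS2] S. Sam, A. Snowden, *Regularity bounds for twisted commutative algebras*, arXiv:1704.01630.

[SS3] S. Sam, A. Snowden, *Hilbert series for twisted commutative algebras*, arXiv:1705.10718.

[Sn1] A. Snowden, *Syzygies of Segre embeddings and Δ-modules*, arXiv:1006.5248.

[Sn2] A. Snowden, *The spectrum of a twisted commutative algebra*, arXiv:2002.01152.

[Sn3] A. Snowden, *Stable representation theory: beyond the classical groups*, arXiv:2109.11702.

[We] J. Weyman, *Cohomology of Vector Bundles and Syzygies*, Cambridge, 2003.
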